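\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Chisini's Conjecture for generic projections]
{A short proof of Chisini's Conjecture for generic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Kulikov's theorem that a generic linear
projection of a smooth surface to $\mathbb P^2$, other than a
projection of the Veronese surface, is the only generic covering with
its branch curve. The proof uses neither the Bogomolov--Miyaoka--Yau
inequality nor surfaces with ordinary singularities in $\mathbb P^3$,
and it treats all degrees $m\geq 5$ by one computation.
\end{abstract}

\maketitle

We work over $\mathbb C$. Fix an irreducible curve
$B\subset\mathbb P^2$ each singular point of which is an ordinary node
or an ordinary cusp, and write $b$ for its degree, $g$ for its
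geometric genus, and $c$ for the number of cusps. By a {\it generic
covering with discriminant curve $B$} we mean a finite morphism
$f:S\to\mathbb P^2$ of degree at least $3$ such that

$(i)$ the surface $S$ is smooth, irreducible, and projective;

$(ii)$ all branch points of $f$ lie on $B$;

$(iii)$ $f^*(B)=2R+C$, with $R$ a smooth irreducible curve and $C$ a
reduced curve not containing $R$;

$(iv)$ $f$ maps $R$ birationally onto $B$.

\noindent
Two coverings $f_i:S_i\to\mathbb P^2$, $i=1,2$, are {\it equivalent} if
$f_1=f_2\circ h$ for some isomorphism $h:S_1\to S_2$. A {\it generic
projection} is a generic covering obtained by projecting a surface
$S\subset\mathbb P^N$ from a linear subspace $\mathbb P^{N-3}$ disjoint
from $S$.

According to Chisini's Conjecture \cite{Chi}, two generic coverings
with the same discriminant curve are equivalent as soon as one of them
has degree at least $5$. Put
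\begin{equation}\label{rs}
r=\tfrac32\, b+g-1,\qquad s=2r-c .
\end{equation}
Kulikov \cite{Ku1} showed that the two coverings are equivalent if one
of the degrees exceeds $4r/s$, and Nemirovski \cite{Nem}, using the
Bogomolov--Miyaoka--Yau inequality, showed that $4r/s<12$. In
\cite{Ku2}, Kulikov settled the case of generic projections. He factored
the projection through a surface with ordinary singularities in
$\mathbb P^3$ and examined the invariants of its double curve for each
of the degrees $3,\dots,11$ in turn. Later developments are described in
\cite{Ku3} and \cite{Ku4}.

The purpose of this note is to give a simpler proof of the main theorem
of \cite{Ku2}.

\begin{thm}[Kulikov]\label{thm}
Suppose that a generic projection $f:S\to\mathbb P^2$ and a generic
covering $f':S'\to\mathbb P^2$ have the same discriminant curve. Then
they are equivalent, unless $S\simeq\mathbb P^2$ and $f$ is the Veronese
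embedding $\mathbb P^2\hookrightarrow\mathbb P^5$ followed by a linear
projection.
\end{thm}

\noindent{\it Proof.}
The plan is to compute the self-intersection of one curve on a
normalized fibre product and to use the result twice. On
$S\times_{\mathbb P^2}S'$ it gives the inequality of \cite{Ku1}, which
bounds $s$ from above. On $S\times_{\mathbb P^2}S$, together with the
embedding $S\subset\mathbb P^N$, it bounds $s$ from below. Comparing the
degree of $B$ with that of its dual curve, we then find that the two
bounds are compatible only for the Veronese surface.

Lemma \ref{num} collects standard facts (cf.\ \cite[\S1.1]{Ku1}). Lemmas
\ref{prod} and \ref{upper}, and the idea of applying the Hodge Index
Theorem on the fibre product, are due to Kulikov \cite[\S2]{Ku1}; we
include shortened proofs, so that the argument relies on no result of
\cite{Ku1}, \cite{Nem}, or \cite{Ku2}. Lemma \ref{lower} is a form of
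the classical fact that the number of double points of a projection of
$S$ to $\mathbb P^4$, given by Severi's formula (cf.\
\cite[\S9.3]{Ful}), is non-negative. What is new is the way these
inequalities are combined, which replaces the case analysis of
\cite{Ku2}.

We use the Hodge Index Theorem in the following form. If $A$ and $D$ are
divisors on a smooth irreducible projective surface and $A^2>0$, then
$A^2D^2\leq (A,D)^2$, with equality only if $D$ is numerically
proportional to $A$.

\begin{lem}\label{num}
For any generic covering $f:S\to\mathbb P^2$ of degree $m$ with
discriminant curve $B$, we have $R^2=r>0$, $s>0$, and
\begin{equation}\label{hp}
mr\leq b^2,\qquad b\leq s-\sqrt s .
\end{equation}
\end{lem}

\begin{proof}
Let $H$ be the pull-back of a line. Then $H^2=m$, $(H,R)=b$, and
$K_S=R-3H$. By adjunction, $2g-2=2R^2-3b$, that is, $R^2=r$. The Hodge
Index Theorem for $H$ and $R$ gives $mr\leq b^2$.

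The curve $B$ is not a line, because the complement of a line is simply
connected. Let $\delta$ be the degree of the dual curve $\check B$. The
projection of $B$ from a general point of the plane induces a map
$R\to\mathbb P^1$ of degree $b$. It has $\delta+c$ simple ramification
points, which come from the tangent lines through the centre and from
the cusps. By the Hurwitz formula, $2g-2=-2b+\delta+c$, and hence
$$s=3b+2g-2-c=b+\delta .$$
In particular, $2r\geq s>0$. Since $B$ is the dual of $\check B$,
B\'ezout's theorem for $\check B$ and its polar curve gives
$b\leq\delta(\delta-1)$. Thus $s\leq\delta^2$ and
$b=s-\delta\leq s-\sqrt s$.
\end{proof}

Let us recall the local structure of a generic covering $f$. The divisor
of its Jacobian is $R$, so $f$ is a local isomorphism outside $R$. The
points $p\in R$ correspond bijectively to the local branches $\beta$ of
$B$. Take any analytic coordinates $x,y$ at $f(p)$ in which $\beta$ is
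given by $y=0$ if it is smooth, and by $4x^3+27y^2=0$ if it is a cusp.
Then the germ $(S,p)$ is isomorphic over $\mathbb P^2$ to, respectively,
\begin{align}
&\{w^2=y\}, && \text{with } R=\{w=0\}, \label{fold}\\
&\{w^3+xw+y=0\}, && \text{with } R=\{3w^2+x=0\}. \label{cusp}
\end{align}
Indeed, a finite normal covering is determined by its monodromy. The
local fundamental group of the complement of $\beta$ is generated by one
meridian in the first case and by two in the second. It acts
transitively on the sheets of $(S,p)$, and the meridians act as
transpositions. In the first case this gives (\ref{fold}). In the second
case, two equal transpositions would give the singular surface
$w^2=4x^3+27y^2$. Hence, up to numbering of the sheets, they are $(1\,2)$
and $(2\,3)$, which is the monodromy of (\ref{cusp}).

Now let $f_i:S_i\to\mathbb P^2$, $i=1,2$, be two generic coverings,
possibly equal, with discriminant curve $B$ and ramification curves
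$R_i$. Let $X$ be the normalization of $Z=S_1\times_{\mathbb P^2}S_2$,
with projections $q_i:X\to S_i$, and let $\Gamma$ be the largest
effective divisor contained in both $q_1^*R_1$ and $q_2^*R_2$.

\begin{lem}\label{prod}
The surface $X$ is smooth {\rm (}possibly disconnected{\rm )},
$q_{2*}\Gamma=2R_2$, and $\Gamma^2=s$.
\end{lem}

\begin{proof}
There are four possibilities for a point $(p_1,p_2)\in Z$.

(a) For some $i$, $p_i\notin R_i$. Then $f_i$ is a local isomorphism at
$p_i$, so $Z$ is smooth at $(p_1,p_2)$, and $\Gamma$ does not pass
through this point.

(b) The points $p_i\in R_i$ correspond to different branches at a node.
Then $Z$ is given by $w_1^2=x$, $w_2^2=y$. It is smooth, with
coordinates $w_1,w_2$, and $q_i^*R_i=\{w_i=0\}$. Again $\Gamma$ does not
pass through the point.

(c) The points $p_i\in R_i$ correspond to the same smooth branch. Then
$Z$ is given by $w_1^2=w_2^2=y$, so $X$ has two smooth sheets,
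$w_1=w_2$ and $w_1=-w_2$. On each of them, $q_2$ is a local isomorphism
and $q_1^*R_1=q_2^*R_2=\Gamma=\{w_1=0\}$.

(d) The points $p_i\in R_i$ correspond to the same cusp. Eliminating $y$
from the two equations (\ref{cusp}), we see that $Z$ is given by
$$(w_1-w_2)(w_1^2+w_1w_2+w_2^2+x)=0,$$
so $X$ again has two smooth sheets. On the sheet $w_1=w_2$ we have
$q_1^*R_1=q_2^*R_2=\Gamma$. On the other sheet, $w_1,w_2$ are
coordinates, and $q_1^*R_1$, $q_2^*R_2$ are the divisors of
$$3w_1^2+x=(w_1-w_2)(2w_1+w_2),\qquad 3w_2^2+x=(w_2-w_1)(w_1+2w_2).$$
There $\Gamma=\{w_1=w_2\}$ meets $q_2^*R_2-\Gamma=\{w_1+2w_2=0\}$
transversally at one point.

Thus $X$ is smooth, and (c) shows that $q_{2*}\Gamma=2R_2$. The curves
$\Gamma$ and $q_2^*R_2-\Gamma$ meet once over each cusp and nowhere
else. By the projection formula,
$$\Gamma^2=(\Gamma,q_2^*R_2)-c=2R_2^2-c=s.$$
\end{proof}

\begin{lem}\label{upper}
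If $f_1$ and $f_2$ are not equivalent and $m=\deg f_1$, then
\begin{equation}\label{up}
ms\leq 4r .
\end{equation}
\end{lem}

\begin{proof}
We first show that $X$ is connected. The group
$G=\pi_1(\mathbb P^2\setminus B)$ is generated by meridians. It acts
transitively on the fibre $F_i$ of $f_i$ over the base point, and the
meridians act as transpositions. Hence $G$ acts through the full
symmetric group of $F_i$, and $\mathbb C^{F_i}=\mathbb C\oplus V_i$,
where the standard representation $V_i$ is irreducible and non-trivial.
The components of $X$ correspond to the orbits of $G$ on
$F_1\times F_2$, so their number is
$$\dim\operatorname{Hom}_G(\mathbb C^{F_1},\mathbb C^{F_2})
=1+\dim\operatorname{Hom}_G(V_1,V_2).$$
Suppose that $X$ is disconnected. Then $V_1\simeq V_2$, and so
$\deg f_2=m$. The standard representation of $\mathfrak S_m$ is
faithful, hence the two monodromies $G\to\mathfrak S_m$ have the same
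kernel and differ by an automorphism of $\mathfrak S_m$. This
automorphism preserves the class of transpositions, and therefore it is
inner. Thus $f_1$ and $f_2$ are equivalent, contrary to the assumption.

We may now apply the Hodge Index Theorem on $X$ to $A=q_2^*R_2$ and
$\Gamma$. Since $\deg q_2=m$, we have $A^2=mr>0$. By Lemma \ref{prod},
$(A,\Gamma)=2r$ and $\Gamma^2=s$. Hence $mrs\leq 4r^2$.
\end{proof}

The embedding of $S$ is used only in the next lemma.

\begin{lem}\label{lower}
If $B$ is the discriminant curve of a generic projection
$f:S\to\mathbb P^2$ of degree $m$, then
\begin{equation}\label{low}
r-s\leq m(m-1)-2b,\qquad b\leq m(m-1).
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{prod} to $f_1=f_2=f$. Then $X=\Delta\sqcup Y$, where
$\Delta\simeq S$ is the diagonal and $Y$ has degree $m(m-1)$ over
$\mathbb P^2$. The part of $\Gamma$ lying on $\Delta$ is $R$. Let $E$ be
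the part lying on $Y$, and let $L$ be the pull-back to $Y$ of a line in
$\mathbb P^2$. Then $q_{2*}E=R$ and
$$L^2=m(m-1),\qquad (L,E)=b,\qquad E^2=s-r .$$
So (\ref{low}) says that $(L-E)^2\geq0$ and $(L-E,L)\geq0$. It suffices
to show that $\mathcal O_Y(L-E)$ is generated by global sections.

First, $E$ is the scheme-theoretic inverse image of the diagonal under
$(q_1,q_2):Y\to S\times S$. Indeed, no point of $Y$ lies over $(p,p)$
with $p\notin R$, so both subschemes are supported at points of types
(c) and (d). At such a point, take the same model (\ref{fold}) or
(\ref{cusp}) for both factors. Then the diagonal is cut out on $Z$ by
$w_1-w_2$, and on the non-diagonal sheet this function is an equation of
the divisor $\Gamma$.

Next, choose coordinates $z_0,\dots,z_N$ in $\mathbb P^N$ such that
$f=(z_0:z_1:z_2)$. Each $z_j$ is a section of
$\mathcal O_S(1)=f^*\mathcal O_{\mathbb P^2}(1)$. Since
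$f\circ q_1=f\circ q_2$, we can form the sections
$$\sigma_j=q_1^*z_j-q_2^*z_j\in H^0(Y,\mathcal O_Y(L)),
\qquad 0\leq j\leq N .$$
Over the chart $\{z_k\neq0\}$ of $\mathbb P^2$, $k=0,1,2$, we have
$$\sigma_j/z_k=q_1^*(z_j/z_k)-q_2^*(z_j/z_k).$$
The functions $z_j/z_k$ generate the coordinate ring of the affine
surface $S\cap\{z_k\neq0\}$, so these differences generate the ideal of
the inverse image of the diagonal, that is, the ideal of $E$. Hence the
$\sigma_j$ generate $\mathcal O_Y(L-E)$.
\end{proof}

We return to the theorem. Assume that $f$ and $f'$ are not equivalent,
and put $m=\deg f$. By (\ref{up}) and (\ref{hp}),
$m^2s\leq4mr\leq4b^2$, and therefore
\begin{equation}\label{chain}
m\sqrt s\leq 2b\leq 2s-2\sqrt s .
\end{equation}
Comparing the outer terms, we get $2\sqrt s\geq m+2$. Consequently,
\begin{equation}\label{big}
s\geq\frac{(m+2)^2}{4},\qquad b\geq\frac{m(m+2)}{4}.
\end{equation}
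On the other hand, (\ref{up}) can be written as $(m-4)s\leq4(r-s)$, so
(\ref{low}) gives
\begin{equation}\label{small}
(m-4)s+8b\leq 4m(m-1).
\end{equation}

{\it Case $m\geq5$.} Substituting (\ref{big}) into (\ref{small}), we
obtain
$$0\geq \frac{(m-4)(m+2)^2}{4}+2m(m+2)-4m(m-1)
=\frac{(m-4)(m-2)^2}{4},$$
which is false.

{\it Case $m=3$.} By (\ref{big}) and (\ref{low}), the integer $b$
satisfies $4\leq b\leq6$. By (\ref{small}) and (\ref{chain}),
$8b-24\leq s\leq\frac49b^2$. Hence $(9-b)^2\geq27$, which is false for
these values of $b$.

{\it Case $m=4$.} Here (\ref{big}) and (\ref{small}) force $b=6$. Then
(\ref{big}), (\ref{up}), and (\ref{hp}) give $9\leq s\leq r\leq 9$. Thus
$H^2R^2=36=(H,R)^2$, and the Hodge Index Theorem shows that $R$ is
numerically equivalent to $\frac32H$. Hence $-K_S=3H-R$ is also
numerically equivalent to $\frac32H$, so it is ample and $K_S^2=9$. The
only smooth projective surface with these two properties is
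$\mathbb P^2$ (see \cite[\S8.1]{Dol}). Since $H^2=4$, the divisor $H$ is
a conic. Therefore $f$ is given by three quadratic forms, that is, $f$
is a linear projection of the Veronese surface in $\mathbb P^5$. This
proves Theorem \ref{thm}. \qed

\medskip

The exception in the theorem is necessary. For a generic projection of
the Veronese surface, $R=K_S+3H$ is a smooth plane cubic, so $g=1$. The
tangent lines of $B$ pull back to singular conics of the net defining
$f$, so $\check B$ is contained in the discriminant cubic of this net.
Having genus $1$, the curve $\check B$ is a smooth cubic. By \cite{Chi}
and \cite{Cat}, the dual of a smooth cubic is the discriminant curve of
three non-equivalent generic coverings of degree $4$ and of one of
degree~$3$.

Both corollaries stated in \cite{Ku2} follow at once.

\begin{cor}
Let $S_1\subset\mathbb P^{N_1}$ and $S_2\subset\mathbb P^{N_2}$ be
smooth surfaces embedded by complete linear systems, neither of them the
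Veronese surface in $\mathbb P^5$. If generic projections
$f_i:S_i\to\mathbb P^2$ have the same discriminant curve, then some
linear isomorphism $h:\mathbb P^{N_1}\to\mathbb P^{N_2}$ carries $S_1$
onto $S_2$ and satisfies $f_1=f_2\circ h$ on $S_1$.
\end{cor}

\begin{proof}
If $f_1$ were the exception of Theorem \ref{thm}, the complete linear
system $|\mathcal O_{S_1}(1)|$ would give the Veronese embedding. So
$f_1=f_2\circ h$ for an isomorphism $h:S_1\to S_2$. Then
$h^*\mathcal O_{S_2}(1)\simeq\mathcal O_{S_1}(1)$, and the induced
isomorphism of the spaces of sections extends $h$ linearly to the
ambient spaces.
\end{proof}

\begin{cor}
If two generic projections $f_i:S_i\to\mathbb P^2$, $i=1,2$, have the
same discriminant curve, then $S_1\simeq S_2$.
\end{cor}

\begin{proof}
If $f_1$ and $f_2$ are not equivalent, then Theorem \ref{thm}, applied
to each of them, gives $S_1\simeq\mathbb P^2\simeq S_2$.
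\end{proof}

\end{document}
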